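\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\vbl}{vbl}

\title{Pegden's algorithmic local lemma without witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pegden proved that, under the cluster expansion condition with weights $\mu_A$, the Moser--Tardos algorithm resamples each event $A$ at most $\mu_A$ times in expectation, whatever the selection rule. We give a self-contained proof of about one page. It uses no witness trees, witness DAGs, stable set sequences or branching processes. Instead we count the vectors of resampling counts that can be reached. Undoing a single resampling gives a two-term recursive inequality for their expected number, and the independence polynomial satisfies the reverse inequality. The same argument gives the lopsided version and the Kolipaka--Szegedy bound.
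\end{abstract}

\section{The theorem and its known proofs}

Let $\V$ be a finite set of mutually independent random variables and $\A$ a finite family of events. Each $A\in\A$ is determined by a set $\vbl(A)\subseteq\V$ and has probability $p_A$. Fix any graph on $\A$ in which distinct events that share a variable are adjacent. Let $\Gamma(A)$ consist of $A$ and its neighbours. Given weights $0<\mu_A<\infty$, put
\[
Z(U)=\sum_{\substack{I\subseteq U\\ I\text{ independent in the graph}}}\ \prod_{A\in I}\mu_A
\qquad(U\subseteq\A).
\]
Thus $Z(\emptyset)=1$ and $Z(\{A\})=1+\mu_A$. We write $U-B$ for $U\setminus\{B\}$.

The Moser--Tardos algorithm \cite{MT} first samples all the variables. While some event of $\A$ holds, it selects one such event $A$ and resamples the variables in $\vbl(A)$. The selection rule is arbitrary: it may be randomized and may depend on the whole history. Let $N_A\le\infty$ be the number of times $A$ is resampled.

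\begin{theorem}[Pegden {\cite[Theorem 1.4]{Peg}}]\label{main}
Suppose that $p_A\,Z(\Gamma(A))\le\mu_A$ for all $A\in\A$. Then $\E N_A\le\mu_A$ for all $A\in\A$. Consequently the algorithm stops almost surely, after at most $\sum_A\mu_A$ resamplings in expectation, and there is an assignment in which no event of $\A$ holds.
\end{theorem}

The hypothesis is the cluster expansion condition of Bissacot, Fern\'andez, Procacci and Scoppola \cite{BFPS}. Taking $\mu_A=x_A/(1-x_A)$ recovers the theorem of Moser and Tardos.

\paragraph{Previous proofs.}
I know of three routes to Theorem~\ref{main}.
\begin{enumerate}
\item Pegden \cite{Peg} uses the witness trees and the witness tree lemma of \cite{MT}. He sums over trees by means of a conditioned branching process. Alves and Procacci \cite{AP} relate these trees to the Penrose trees of the cluster expansion.
\item Kolipaka and Szegedy \cite{KS} use stable set sequences to bound $\E N_A$ under Shearer's condition \cite{Sh}. One then compares their bound with $\mu_A$. Harvey and Vondr\'ak \cite{HV} gave an elementary proof of this comparison.
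\item The shortest route I know uses the witness DAGs of Haeupler and Harris \cite[Section 2]{HH}. Their total weight is bounded by an induction that deletes all sinks, as sketched by Harris, Iliopoulos and Kolmogorov \cite[Section 3]{HIK}.
\end{enumerate}
All three have the same plan. One defines a class of witnesses and a procedure for extracting a witness from the history of each resampling. One shows that the extracted witnesses are distinct. One proves that a given witness occurs with probability at most the product of the probabilities of its labels. Finally one sums these products over the class. The recent survey \cite{Sa} also proves the Moser--Tardos theorem with witness trees. Forward-looking analyses such as \cite{HV} avoid the witness tree lemma, but they fix the selection rule and give weaker bounds, so they do not yield Theorem~\ref{main}.

\paragraph{What is new.}
The contribution is the proof, which needs no class of witnesses, no extraction procedure and no witness lemma. It records only \emph{how many times} each event has been resampled. The new ingredient is the recursion \eqref{rec} for the expected number of reachable count vectors. Its combinatorial input is one exchange of two consecutive steps. Its probabilistic input is that the current samples are independent of the discarded ones. Section~\ref{proof} is the whole proof and uses no outside result.

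\paragraph{Borrowed ideas.}
Drawing all samples in advance is from \cite{MT}. Considering all executions compatible with those samples appears in \cite{HH}. Exchanging independent steps is the commutativity studied in \cite{Kol,HIK}. Count vectors are familiar from abelian models driven by stacks \cite{DF}, and the sets $R(U)$ below are analogous to heaps whose maximal pieces lie in $U$ \cite{Vie}. Inequality \eqref{Z} comes from the comparison with Shearer's condition in \cite{HV} and is explicit in Fialho \cite{Fia}. Bounding a recursion by a supersolution is the Kirkwood--Salsburg method, as used in \cite{BFP,JK}.

\section{The proof}\label{proof}

For each $v\in\V$ draw samples $X_{v,0},X_{v,1},\dots$ of $v$, all independently, and let the algorithm use them in order as it needs them. This does not change its law. Let $n\in\mathbb Z_{\ge0}^{\A}$. If each event $A$ has been resampled $n_A$ times, in whatever order, then the current assignment is
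\[
\sigma(n)=\bigl(X_{v,h_v(n)}\bigr)_{v\in\V},
\qquad\text{where}\quad h_v(n)=\sum_{A:\,v\in\vbl(A)}n_A .
\]
Write $|n|=\sum_An_A$, and let $e_A$ be the unit vector of $A$. Call $n\to n+e_A$ an \emph{$A$-step} if $A$ holds in $\sigma(n)$. A \emph{path} is a finite, possibly empty, sequence of consecutive steps starting at $0$, and its endpoint is called \emph{reachable}. Under any selection rule, the algorithm visits only reachable vectors. For $U\subseteq\A$ define the random set
\[
R(U)=\{\,n\text{ reachable}:\ \text{no path to $n$ ends with a $C$-step with }C\notin U\,\}.
\]
Note that $R(\emptyset)=\{0\}$. We shall show that $\E|R(U)|\le Z(U)$.

\paragraph{1. This bound suffices.}
For each integer $k$ with $0\le k\le N_A$, some reachable $n$ has $n_A=k$. Choose one with $|n|$ minimal. No path to it ends with a $C$-step with $C\ne A$, since $n-e_C$ would then be a smaller choice. So $n\in R(\{A\})$. Hence $1+N_A\le|R(\{A\})|$, also when $N_A=\infty$, and the bound gives $1+\E N_A\le Z(\{A\})=1+\mu_A$.

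\paragraph{2. Undoing one step.}
For $B\in U$ we claim that
\begin{equation}\label{incl}
R(U)\ \subseteq\ R(U-B)\ \cup\ \bigl\{\,m+e_B:\ m\in R(U\cup\Gamma(B)),\ B\text{ holds in }\sigma(m)\,\bigr\}.
\end{equation}
Let $n\in R(U)\setminus R(U-B)$. Then some path to $n$ ends with a $B$-step $m\to n$, so $m$ is reachable and $B$ holds in $\sigma(m)$. Suppose that some path to $m$ ends with a $C$-step with $C\notin U\cup\Gamma(B)$, and append the $B$-step to that path. As $B$ and $C$ share no variable, resampling one does not affect whether the other holds. So the last two steps can be exchanged. This gives a path to $n$ ending with a $C$-step, contrary to $n\in R(U)$. Thus $m\in R(U\cup\Gamma(B))$.

\paragraph{3. Taking expectations.}
Fix a vector $m$ and a set $W\subseteq\A$. Whether $m\in R(W)$ depends only on which moves $\ell\to\ell+e_A$ with $\ell+e_A\le m$ (coordinatewise) are steps. Testing such a move reads only the samples $X_{v,h_v(\ell)}$ with $v\in\vbl(A)$, and for these $v$ we have $h_v(\ell)<h_v(m)$. So the event $\{m\in R(W)\}$ is independent of $\sigma(m)$, and
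\[
\P\bigl(m\in R(W),\ B\text{ holds in }\sigma(m)\bigr)=p_B\,\P\bigl(m\in R(W)\bigr).
\]
Let $r_t(U)$ be the expected number of $n\in R(U)$ with $|n|<t$. For $t\ge1$ and $B\in U$, \eqref{incl} now gives
\begin{equation}\label{rec}
r_t(U)\ \le\ r_t(U-B)+p_B\,r_{t-1}(U\cup\Gamma(B)).
\end{equation}

\paragraph{4. Induction.}
For $B\in U$, the function $Z$ satisfies the reverse inequality:
\begin{equation}\label{Z}
\begin{aligned}
Z(U)&=Z(U-B)+\mu_B\,Z(U\setminus\Gamma(B))\\
&\ge Z(U-B)+p_B\,Z(\Gamma(B))\,Z(U\setminus\Gamma(B))\\
&\ge Z(U-B)+p_B\,Z(U\cup\Gamma(B)).
\end{aligned}
\end{equation}
The first line sorts independent sets by whether they contain $B$. The second is the hypothesis. The third holds because an independent subset of $U\cup\Gamma(B)$ splits into independent subsets of $\Gamma(B)$ and $U\setminus\Gamma(B)$.

We have $r_0(U)=0\le Z(U)$ and $r_t(\emptyset)\le1=Z(\emptyset)$. So \eqref{rec} and \eqref{Z} give $r_t(U)\le Z(U)$, by induction on $t$ and, for fixed $t$, on $|U|$. Letting $t\to\infty$ gives $\E|R(U)|\le Z(U)$. This proves Theorem~\ref{main}.\qed

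\section{Other results from the same proof}

This section is not needed for Theorem~\ref{main}. It shows that three other known results, usually proved with witnesses, follow from the same argument.

\subsection*{The lopsided version}

Pegden remarks that his theorem extends to the lopsided setting of \cite{MT}. There, distinct events $B$ and $C$ may be nonadjacent even if they share variables, provided that the following holds.
\begin{quote}
(L)\quad If assignments $f,g$ differ only on $\vbl(B)\cap\vbl(C)$, $C$ holds in $f$, and $B$ holds in $g$, then $B$ holds in $f$ and $C$ holds in $g$.
\end{quote}

\begin{corollary}
Theorem~\ref{main} holds for every graph on $\A$ in which all pairs of distinct nonadjacent events satisfy \textup{(L)}.
\end{corollary}

\begin{proof}
Disjointness of variables was used only to exchange two steps $\ell\to\ell+e_C\to\ell+e_C+e_B$ with $C\notin\Gamma(B)$. Let $f=\sigma(\ell)$, and obtain $g$ from $f$ by advancing each variable in $\vbl(B)\cap\vbl(C)$ to its next sample. Then $g$ agrees with $\sigma(\ell+e_C)$ on $\vbl(B)$ and with $\sigma(\ell+e_B)$ on $\vbl(C)$. The two given steps say that $C$ holds in $f$ and $B$ holds in $g$. By (L), $B$ holds in $f$ and $C$ holds in $g$. This says that both moves of $\ell\to\ell+e_B\to\ell+e_B+e_C$ are steps.
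\end{proof}

\subsection*{Shearer's condition}

For $S\subseteq\A$ let $Q(S)=\sum_I\prod_{A\in I}(-p_A)$, where $I$ runs over the independent subsets of $S$.

\begin{corollary}[Kolipaka--Szegedy \cite{KS}]
In place of the hypothesis of Theorem~\ref{main}, suppose that $Q(S)>0$ for all $S\subseteq\A$. Then
\[
\E N_A\le\frac{Q(\A-A)}{Q(\A)}-1=\frac{p_A\,Q(\A\setminus\Gamma(A))}{Q(\A)}.
\]
\end{corollary}

\begin{proof}
Put $\Phi(U)=Q(\A\setminus U)/Q(\A)$, so that $\Phi>0$ and $\Phi(\emptyset)=1$. For $B\notin S$ we have $Q(S\cup\{B\})=Q(S)-p_BQ(S\setminus\Gamma(B))$. With $S=\A\setminus U$ this becomes
\[
\Phi(U)=\Phi(U-B)+p_B\,\Phi(U\cup\Gamma(B))\qquad(B\in U).
\]
Inequality \eqref{rec} did not use the weights $\mu_A$. So the induction in part 4 applies with $\Phi$ in place of $Z$, and part 1 gives $1+\E N_A\le\Phi(\{A\})$.
\end{proof}

\subsection*{The output distribution}

The following is the cluster expansion form of a bound of Haeupler, Saha and Srinivasan \cite{HSS}.

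\begin{corollary}
Assume the hypothesis of Theorem~\ref{main}. Let $F$ be any event determined by a set $\vbl(F)\subseteq\V$, and let $U$ be the set of events of $\A$ that share a variable with $F$. Then the probability that $F$ holds at some time during the algorithm is at most $\P(F)\,Z(U)$.
\end{corollary}

\begin{proof}
If $F$ ever holds, choose a reachable $n$ with $|n|$ minimal such that $F$ holds in $\sigma(n)$. A $C$-step with $C\notin U$ changes no variable of $F$, so minimality gives $n\in R(U)$. By the independence in part 3, the probability that $F$ holds in $\sigma(n)$ for some $n\in R(U)$ is at most
\[
\sum_n\P(F)\,\P(n\in R(U))=\P(F)\,\E|R(U)|\le\P(F)\,Z(U).\qedhere
\]
\end{proof}

\end{document}
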